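\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hh}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}[1]{\|#1\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Mercer representations of Gaussian vectors\\ and small ball probabilities: a sharp dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

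\begin{abstract}
We determine how well the small ball probabilities of a Gaussian vector $X$ in a Banach space control its approximation by finite series. If $\PP[\nor X\le\eps]\ge e^{-n}$, then $n$ terms of a suitable Mercer representation of the covariance approximate $X$ with root mean square error at most $C\eps\sqrt{\log(n+1)}$. This closes the gap between $\sqrt{\log n}$ and $\log n$ left by Li and Linde in 1999, and it requires no regularity of the small ball function. Furthermore, the logarithm can be dropped if the space has finite cotype, and it is sharp in every other space. The representation is obtained from the singular vectors of the embedding of the reproducing kernel Hilbert space into the $L^2$ space of a conditioned measure.
\end{abstract}

\section{Introduction}

A centered Gaussian vector $X$ in a separable Banach space $E$ is determined by its covariance kernel $K$ or, equivalently, by the reproducing kernel Hilbert space $\hh_K\subset E$. Each orthonormal basis $\{f_i\}$ of $\hh_K$ gives two expansions,
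\begin{equation}\label{eq:series}
K(\xi,\zeta)=\sum_i f_i(\xi)f_i(\zeta),\qquad X=\sum_i g_if_i,
\end{equation}
where $\xi,\zeta\in E^*$ and the $g_i$ are independent standard Gaussian variables \cite{Bog,LT}. We call the first one a \emph{Mercer representation} of $K$. If $E$ is a Hilbert space, the fastest convergence of the second series is given by the eigenvectors of the covariance operator. For other norms there is no such rule.

This paper deals with the best possible speed of convergence. Let $l_n(X)$ be the least root mean square error that $n$ terms of the second series in~\eqref{eq:series} can achieve. For $\alpha>0$ and $\beta\in\R$, Li and Linde \cite{LL} compared the estimates
\begin{align}
l_n(X)&=O\big(n^{-1/\alpha}(\log n)^{\beta}\big),&& n\to\infty,\label{eq:rate}\\
-\log\PP[\nor X\le\eps]&=O\big(\eps^{-\alpha}(\log(1/\eps))^{\alpha\beta}\big),&&\eps\to0.\label{eq:ball}
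\end{align}
They proved that \eqref{eq:rate} implies \eqref{eq:ball}, and that \eqref{eq:ball} implies \eqref{eq:rate} with $\beta+1$ in place of $\beta$. They also proved that nothing is lost if $E$ is $K$-convex, that is, if it does not contain the spaces $\ell_1^m$ uniformly \cite{Pis82}. See also the survey \cite{LS}.

This link matters because small ball probabilities are known for many processes, and because they govern several other quantities. Among these are the metric entropy of the unit ball of $\hh_K$ \cite{KL,LL}, the quantization error of $X$ \cite{DFMS} and the contraction rates of Gaussian priors \cite{VZ}. The numbers $l_n(X)$, in turn, measure the cost of simulating $X$ by a truncated series \cite{KuL}.

The theorem of Li and Linde leaves two questions open. The first is the size of the loss in a general space. Brownian motion in $C[0,1]$ satisfies \eqref{eq:ball} with $\alpha=2$ and $\beta=0$, while $l_n(X)$ has order $n^{-1/2}\sqrt{\log n}$ \cite{MW}. Hence the true exponent lies between $\beta+1/2$ and $\beta+1$. The second question is in which spaces there is no loss. Both the factor $\log n$ and the hypothesis of $K$-convexity come from the norm of the Gaussian projection, which enters through the method of Milman and Pisier \cite{MP87,Pis89}. For related volumetric estimates this obstacle has been removed in spaces of cotype~$2$ \cite{BM,MP86}. To our knowledge it has not been removed for general spaces of cotype $q>2$.

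We answer both questions. Let $\eps_n(X)$ be the smallest radius of a centered ball having probability at least $e^{-n}$. We show that
\begin{enumerate}[i)]
\item $l_n(X)\le C\sqrt{\log(n+1)}\,\eps_n(X)$ for all $E$, $X$ and $n$;
\item $l_n(X)\le C(E)\,\eps_n(X)$ for all $X$ and $n$, if $E$ has finite cotype;
\item the factor in i) is optimal for every $n$ in every space without finite cotype.
\end{enumerate}
Thus the exponent is $\beta+1/2$, and the only obstruction to the equivalence of \eqref{eq:rate} and \eqref{eq:ball} is the presence of the spaces $\ell_\infty^m$. Each inequality involves the probability of a single ball, so no decay assumption is needed. As a by-product, we find the optimal order of the volume ratio of a space of cotype $q$.

Our construction resembles one of De Vito, Umanit\`a and Villa \cite{DUV}. When the given measure does not lead to a compact integral operator, they replace it by a measure $\nu$ adapted to the kernel. They then read a Mercer representation off the singular value decomposition of the embedding $i_\nu:\hh_K\to L^2(\nu)$. We make the change of measure on the sample space. For the law of $X$ the embedding is an isometry, and it singles out no basis. If $\nu$ is this law conditioned on a ball of probability $e^{-n}$, then $I-i_\nu^*i_\nu$ has Hilbert--Schmidt norm at most $2\sqrt n$. We select the $f_i$ among the singular vectors of such embeddings, conditioning again after each choice.

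To estimate the remainder we use Eldan's stochastic localization \cite{Eld}. Its use for comparing norms of log-concave and Gaussian vectors is due to Eldan and Lehec \cite{EL} and, in the direction needed here, to Bizeul and Klartag \cite{BK}. As we recall, Bizeul, and Paouris and Pathak, have lately obtained sharp mean width estimates in this way. Those bounds contain a logarithm of the dimension. We claim no novelty for estimates of that form, and they may well give another route to the exponent $\beta+1/2$. Here the Hilbert--Schmidt bound replaces the dimension by $n$, and a new inequality for stochastic integrals removes the logarithm under finite cotype.

Section~\ref{sec:pre} fixes the notation. The results are stated in Section~\ref{sec:main}: Theorem~\ref{main} gives the upper bounds and Theorem~\ref{dichotomy} their optimality. In Section~\ref{sec:fin} we treat the finite dimensional case in which $i_\nu$ has no small singular value. Section~\ref{sec:proofs} reduces the general case to this one and contains the remaining proofs. The tools from stochastic calculus are gathered in the appendix.

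\section{Preliminaries and notation}\label{sec:pre}

All spaces are real. On $\R^N$ we write $|\cdot|$ and $\scal\cdot\cdot$ for the Euclidean norm and inner product, $\gamma$ for the standard Gaussian measure and $G$ for a vector with law $\gamma$. For matrices, $\nor\cdot$ is the operator norm and $\nor\cdot_{HS}$ is the Hilbert--Schmidt norm. Inequalities between symmetric matrices refer to quadratic forms. For a random vector $Z$ in a normed space we set $\nor Z_p=(\EE\nor Z^p)^{1/p}$. The letters $c,C$ denote positive constants that depend only on the parameters displayed with them.

Let $E$ be a separable Banach space and $\Xi$ the unit ball of $E^*$. We regard the elements of $E$ as functions on $\Xi$, so that $\nor x=\sup_{\xi\in\Xi}|x(\xi)|$. Throughout, $X$ is a nonzero centered Gaussian vector in $E$, and
\[
K(\xi,\zeta)=\EE[X(\xi)X(\zeta)],\qquad \xi,\zeta\in\Xi .
\]
The space $\hh_K$ is separable and the inclusion $i_K:\hh_K\to E$ is bounded. For every orthonormal basis of $\hh_K$, the second series in \eqref{eq:series} converges almost surely and in $\nor\cdot_2$. Every centered ball has positive probability. These facts can be found in \cite{Bog}.

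For an operator $u$ from a separable Hilbert space into $E$, put $\ell(u)=\nor{\sum_ig_iue_i}_2$, where $\{e_i\}$ is any orthonormal basis. This is a norm on the operators for which the series converges, and
\begin{equation}\label{eq:ideal}
\nor u\le\ell(u),\qquad \ell(uS)\le\ell(u)\nor S
\end{equation}
for every bounded operator $S$ between Hilbert spaces \cite{Pis89}. For $u:\R^N\to E$, the Gaussian Poincar\'e inequality gives $\Var(\nor{uG}^2)\le4\nor u^2\ell(u)^2$, whence
\begin{equation}\label{eq:four}
\nor{uG}_4\le2\ell(u).
\end{equation}

\begin{definition}
For a finite dimensional subspace $V\subset\hh_K$, let $Q_V$ be the orthogonal projection onto $V^\perp$. For an integer $n\ge1$ set
\begin{align*}
l_n(X)&=\inf\{\ell(i_KQ_V):\dim V\le n\},\\
\eps_n(X)&=\min\{\eps>0:\PP[\nor X\le\eps]\ge e^{-n}\}.
\end{align*}
\end{definition}

\noindent Up to a shift of the index by one, the $l_n(X)$ are the approximation numbers of \cite{LL}. The sequence $\eps_n(X)$ decreases to zero. If $f_1,\dots,f_k$ is an orthonormal basis of $V$, then
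\begin{equation}\label{eq:rem}
\begin{split}
\Big\|X-\sum_{i\le k}g_if_i\Big\|_2&=\ell(i_KQ_V),\\
\sup_{\xi,\zeta\in\Xi}\Big|K(\xi,\zeta)-\sum_{i\le k}f_i(\xi)f_i(\zeta)\Big|&=\nor{i_KQ_V}^2 .
\end{split}
\end{equation}
The second identity holds because the difference equals $\scal{Q_Vi_K^*\xi}{Q_Vi_K^*\zeta}_{\hh_K}$.

\begin{definition}
Let $2\le q<\infty$ and $c_q\ge1$. The space $E$ has \emph{cotype $q$ with constant $c_q$} if
\[
\Big(\sum_{j=1}^m\nor{x_j}^q\Big)^{1/q}\le c_q\Big\|\sum_{j=1}^mr_jx_j\Big\|_2
\]
for all $m$ and all $x_1,\dots,x_m\in E$, where the $r_j$ are independent uniform signs. It has \emph{finite cotype} if this holds for some $q$ and $c_q$.
\end{definition}

\noindent Every $K$-convex space has finite cotype. The converse fails, for instance, for $L^1$ and for $L^1(L^q)$. The spaces without finite cotype are described by the following result.

\begin{proposition}[Maurey and Pisier \cite{MaP}]\label{MaP}
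If $E$ does not have finite cotype, then for every $m$ there is a linear map $J:\R^m\to E$ such that $\max_i|x_i|\le\nor{Jx}\le2\max_i|x_i|$ for all $x\in\R^m$.
\end{proposition}

\section{Mercer representations from small ball probabilities}\label{sec:main}

Our main result turns a lower bound for the probability of one ball into a short expansion of both the kernel and the random vector.

\begin{theorem}\label{main}
Let $X$ be a centered Gaussian vector in a separable Banach space $E$, and let $n\ge1$. There is an orthonormal family $f_1,\dots,f_k$ in $\hh_K$, with $0\le k\le n$, such that:
\begin{enumerate}[i)]
\item for all $\xi,\zeta\in\Xi$,
\[
\Big|K(\xi,\zeta)-\sum_{i\le k}f_i(\xi)f_i(\zeta)\Big|\le25\,\eps_n(X)^2;
\]
\item with an absolute constant $C$,
\[
l_n(X)\le\Big\|X-\sum_{i\le k}g_if_i\Big\|_2\le C\sqrt{\log(n+1)}\;\eps_n(X);
\]
\item if $E$ has cotype $q$ with constant $c_q$, then
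\[
l_n(X)\le\Big\|X-\sum_{i\le k}g_if_i\Big\|_2\le C(q,c_q)\,\eps_n(X).
\]
\end{enumerate}
\end{theorem}

No behaviour between ii) and iii) is possible. To state this, let $\kappa_n(E)$ be the supremum of $l_n(X)/\eps_n(X)$ over all nonzero centered Gaussian vectors in $E$.

\begin{theorem}\label{dichotomy}
If $E$ has finite cotype, then $\sup_n\kappa_n(E)<\infty$. Otherwise, with absolute constants,
\[
c\sqrt{\log(n+1)}\le\kappa_n(E)\le C\sqrt{\log(n+1)}\qquad\forall\,n\ge1 .
\]
\end{theorem}

For the rates considered by Li and Linde we obtain the following statement, in which one basis serves for all $n$.

\begin{corollary}\label{rates}
There is an orthonormal basis $\{f_i\}$ of $\hh_K$ such that, for every $n$, the sums over $i\le n$ satisfy i)--iii) of Theorem~\ref{main} with $\eps_{\lceil n/4\rceil}(X)$ in place of $\eps_n(X)$. In particular, \eqref{eq:ball} implies
\[
l_n(X)\le\Big\|\sum_{i>n}g_if_i\Big\|_2=O\big(n^{-1/\alpha}(\log n)^{\beta+1/2}\big).
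\]
If $E$ has finite cotype, then \eqref{eq:rate} and \eqref{eq:ball} are equivalent.
\end{corollary}

\begin{remark}
Let $\mathcal A\subset E$ have at most $2^{n-1}$ points, and put $r=\EE\operatorname{dist}(X,\mathcal A)$. By Markov's inequality, some ball of radius $2r$ has probability at least $2^{-n}$. By Anderson's inequality so does the centered one, hence $\eps_n(X)\le2r$. Therefore, in a space of finite cotype, a linear expansion with $n$ terms is as accurate, up to a constant, as any quantizer with $n-1$ bits.
\end{remark}

The proof also has a geometric consequence. If $E$ has dimension $N$ and unit ball $U_E$, its volume ratio $\vr(E)$ is the minimum of $(\vol U_E/\vol\mathcal E)^{1/N}$ over the ellipsoids $\mathcal E\subset U_E$.

\begin{proposition}\label{volume}
Let $E$ be an $N$-dimensional space of cotype $q$ with constant $c_q$. Then:
\begin{enumerate}[i)]
\item there is an isomorphism $u:\R^N\to E$ with $\vol(u^{-1}U_E)=1$ and $\ell(u)\le C(q,c_q)$;
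\item $\vr(E)\le C(q,c_q)\,N^{1/2-1/q}$.
\end{enumerate}
\end{proposition}

\noindent The classical form of i) has the $K$-convexity constant of $E$ on the right-hand side \cite{FT,Pis89}. The order in ii) is attained by $\ell_q^N$. For $q>2$, the inequality of Bourgain and Milman \cite{BM} gives ii) with an additional factor $\log N$.

\section{Conditioned Gaussian measures in finite dimension}\label{sec:fin}

Let $u:\R^N\to E$ be injective and let $\eps>0$. The set $U=\{x:\nor{ux}\le\eps\}$ is a symmetric convex body. Define
\begin{equation}\label{eq:nu}
\nu(A)=\frac{\gamma(A\cap U)}{\gamma(U)},\qquad
T_\nu=i_\nu^*i_\nu=\int x\otimes x\,d\nu(x),
\end{equation}
where $i_\nu:\R^N\to L^2(\nu)$ sends $v$ to the function $\scal v\cdot$. In this section we assume that the singular values of $i_\nu$ are bounded from below. We show that in this case the whole vector $uG$ is already small.

\begin{theorem}\label{finite}
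Assume that $T_\nu\ge\sigma I$ for some $\sigma\in(0,1]$.
\begin{enumerate}[i)]
\item We have $\nor u\le\eps/\sqrt\sigma$.
\item If $\gamma(U)\ge e^{-n}$ with $n\ge1$, then $\ell(u)\le C(\sigma)\sqrt{\log(n+1)}\,\eps$.
\item If $E$ has cotype $q$ with constant $c_q$, then $\ell(u)\le C(\sigma,q,c_q)\,\eps$.
\end{enumerate}
\end{theorem}

None of the constants depends on $N$. Item iii) rests on the next proposition. It is a matrix counterpart of the estimate by which Maurey and Pisier \cite{MaP} compared Gaussian and Rademacher sums.

Let $B$ be a Brownian motion in some $\R^k$, defined on some filtered probability space, and let $0<\delta\le1$. We call a progressively measurable process $(D_s)_{0\le s\le t}$ of $N\times k$ matrices \emph{$\delta$-small} if
\[
D_sD_s^*\le I\quad\text{and}\quad\EE[D_sD_s^*]\le\delta I\qquad\forall\,s\in[0,t].
\]

\begin{proposition}\label{cotype}
Let $E$ have cotype $q$ with constant $c_q$. For every linear map $u:\R^N\to E$ and every $\delta$-small process $D$,
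\[
\Big\|u\int_0^tD_s\,dB_s\Big\|_2\le\Lambda_0\,\delta^{1/(4q)}\sqrt t\;\ell(u),
\]
where $\Lambda_0=4c_q\sqrt{e\,(1+q^2+4q\log(4c_q))}$.
\end{proposition}

\begin{proof}
By scaling we may take $t=1$ and $\ell(u)=1$. Keep $u$ fixed. Let $\Lambda$ be the supremum of $\delta^{-1/(4q)}\nor{uZ}_2$, where $Z=\int_0^1D_s\,dB_s$, over all $\delta\in(0,1]$ and all $\delta$-small processes. Here $k$ and the probability space are arbitrary. Since $\nor u\le1$, It\^o's isometry gives $\nor{uZ}_2\le\sqrt{N\delta}$, so $\Lambda$ is finite. We must show that $\Lambda\le\Lambda_0$.

Fix $\delta$ and a $\delta$-small process $D$, and put $m=\lfloor\delta^{-1/2}\rfloor$. On a product space take independent copies $(D^j,B^j,Z^j)$, $j=1,\dots,m$, and set
\[
R^j_s=D^j_s(D^j_s)^*,\qquad S_s=\sum_{j=1}^mR_s^j .
\]
We claim that, for every integer $p\ge1$ and every $s$,
\begin{equation}\label{eq:words}
\EE[S_s^{2p}]\le p^{2p}I .
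\end{equation}
Drop the index $s$ and fix a unit vector $v$. Then $S^pv$ is the sum of the vectors $R^{j_p}\cdots R^{j_1}v$ over all words $(j_1,\dots,j_p)\in\{1,\dots,m\}^p$. Apply the factors of one word in turn. No factor increases the Euclidean norm. When a letter $j$ occurs for the first time, $R^j$ is independent of the vector $y$ obtained so far. Since $(R^j)^2\le R^j$, we then have $\EE|R^jy|^2\le\delta\,\EE|y|^2$. Hence a word with $d$ distinct letters satisfies
\[
\nor{R^{j_p}\cdots R^{j_1}v}_2\le\delta^{d/2}\le m^{-d}.
\]
A word determines a partition of $\{1,\dots,p\}$, whose blocks are the positions of equal letters. A partition with $d$ blocks comes from at most $m^d$ words, and there are at most $p^p$ partitions. Thus $\nor{S^pv}_2\le p^p$, which is \eqref{eq:words}.

Now fix signs $r_1,\dots,r_m$. We can write $\sum_jr_jZ^j=\int_0^1\mathbf D_s\,d\mathbf B_s$, where $\mathbf B=(B^1,\dots,B^m)$ is a Brownian motion in $\R^{mk}$ and $\mathbf D=(r_1D^1,\dots,r_mD^m)$ satisfies $\mathbf D\mathbf D^*=S$. Let $\Pi_s$ be the spectral projection of $S_s$ for the interval $(ep,\infty)$, and decompose
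\[
\mathbf D=D'+\sqrt m\,D'',\qquad D'=(I-\Pi)\mathbf D,\qquad D''=m^{-1/2}\,\Pi\mathbf D .
\]
We have $D'(D')^*=(I-\Pi)S\le epI$, so Proposition~\ref{domination} applies to $D'$. Moreover $D''(D'')^*=\Pi S/m\le I$ and, by \eqref{eq:words},
\[
\EE[\Pi_sS_s]\le(ep)^{1-2p}\,\EE[S_s^{2p}]\le ep\,e^{-2p}I\le e^{-p}I .
\]
Hence $D''$ is $e^{-p}$-small. By the definition of $\Lambda$, for every choice of signs,
\begin{equation}\label{eq:upper}
\Big\|u\sum_jr_jZ^j\Big\|_2\le\sqrt{ep}+\sqrt m\,\Lambda\,e^{-p/(4q)} .
\end{equation}

On the other hand, H\"older's inequality and the cotype inequality give, at each point of the probability space,
\[
m^{2/q-1}\sum_j\nor{uZ^j}^2\le\Big(\sum_j\nor{uZ^j}^q\Big)^{2/q}\le c_q^2\,\EE_r\Big\|u\sum_jr_jZ^j\Big\|^2,
\]
where $\EE_r$ is the average over the signs. Taking expectations, we see that $m^{1/q}\nor{uZ}_2$ is at most $c_q$ times the right-hand side of \eqref{eq:upper}. Since $\delta^{-1/(4q)}\le(2m)^{1/(2q)}\le2m^{1/(2q)}$, we get
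\[
\delta^{-1/(4q)}\nor{uZ}_2\le2c_q\sqrt{ep\,m^{-1/q}}+2c_q\sqrt m\,e^{-p/(4q)}\Lambda .
\]
Choose $p=\lceil4q\log(4c_q\sqrt m)\rceil$. Then the second term is at most $\Lambda/2$. Since $m^{-1/q}\log m\le q/e$, we also have
\[
p\,m^{-1/q}\le1+4q\log(4c_q)+q^2,
\]
so the first term is at most $\Lambda_0/2$. Taking the supremum over $\delta$ and $D$ gives $\Lambda\le\Lambda_0/2+\Lambda/2$. As $\Lambda$ is finite, $\Lambda\le\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
For $\xi\in\Xi$ and $x\in U$ we have $|\scal{u^*\xi}x|\le\eps$. Hence $\sigma|u^*\xi|^2\le\scal{T_\nu u^*\xi}{u^*\xi}\le\eps^2$, which proves i).

For the other items we use the processes $a_t$, $A_t$, $H_{i,t}$, $M_t$ and $B_t$ of Theorem~\ref{local}. Note that $A_0=T_\nu$. Set
\[
D_s=A_s-A_0=M_s-\int_0^sA_r^2\,dr,\qquad Z_t=\int_0^tD_s\,dB_s .
\]
Since $0\le A_s\le I$, we have
\begin{equation}\label{eq:D}
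\nor{D_s}\le1,\qquad\nor{D_s-M_s}\le s .
\end{equation}
Furthermore $A_0B_t=a_t-Z_t$, and $\nor{ua_t}\le\eps$ because $a_t\in U$. By \eqref{eq:ideal},
\[
\sigma\sqrt t\,\ell(u)\le\sqrt t\,\ell(uA_0)=\nor{uA_0B_t}_2\le\eps+\nor{uZ_t}_2 .
\]
Consequently, for every $t>0$,
\begin{equation}\label{eq:absorb}
\nor{uZ_t}_2\le\frac\sigma2\sqrt t\,\ell(u)\qquad\Longrightarrow\qquad\ell(u)\le\frac{2\eps}{\sigma\sqrt t}.
\end{equation}

We first prove iii). By It\^o's isometry and item 2 of Theorem~\ref{local}, $\EE|M_sv|^2\le4s$ for every unit vector $v$. By \eqref{eq:D}, $\nor{D_sv}_2\le2\sqrt s+s\le3\sqrt s$ for $s\le1$. Thus $D$ is $9t$-small on $[0,t]$ whenever $t\le1/9$. By Proposition~\ref{cotype}, the hypothesis of \eqref{eq:absorb} holds for $t=\frac19(\sigma/(2\Lambda_0))^{4q}$, and iii) follows.

We turn to ii). Put $m_p(t)=\EE\tr M_t^{2p}$ for $0\le t\le1$, and $\Delta_s=(1+s)^{-1}I-A_s$. A direct computation gives
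\[
M_t=\Delta_0-\Delta_t-\int_0^t\Delta_s\big(A_s+(1+s)^{-1}I\big)\,ds .
\]
By item 3 of Theorem~\ref{local}, $\EE\nor{\Delta_s}_{HS}^2\le4n$. The matrix in parentheses has norm at most $2$. Therefore
\begin{equation}\label{eq:m1}
m_1(t)\le\big(2\sqrt n\,(1+1+2)\big)^2=64n .
\end{equation}

Let $p\ge2$. For symmetric matrices $M,H$ and $0\le j\le2p-2$ we have
\[
\tr(M^jHM^{2p-2-j}H)\le\tr(M^{2p-2}H^2).
\]
To see this, diagonalize $M$ and apply the weighted arithmetic-geometric mean inequality to $|\lambda|^j|\lambda'|^{2p-2-j}$ for each pair of eigenvalues $\lambda,\lambda'$. The processes $M_s$ and $H_{i,s}$ are bounded on $[0,1]$, so It\^o's formula yields
\[
m_p(t)\le p(2p-1)\int_0^t\EE\tr\Big(M_s^{2p-2}\sum_iH_{i,s}^2\Big)ds\le8p^2\int_0^tm_{p-1}(s)\,ds .
\]
We stop this recursion at \eqref{eq:m1}, so that $N$ does not appear. Using $p!\le p^{p-1}$ and $p\le2^{p-1}$, we obtain
\[
m_p(t)\le64n\,\frac{(p!)^2}{(p-1)!}\,(8t)^{p-1}\le64n\,(16pt)^{p-1}.
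\]

Choose
\[
\eta=\frac\sigma8,\qquad p=1+\lceil\log(64n\eta^{-6})\rceil,\qquad t=\frac{\eta^2}{16ep},
\]
and let $\tau$ be the first time at which $\nor{M_s}\ge\eta$. Doob's inequality for the submartingale $\tr M_s^{2p}$ gives
\[
\PP[\tau<t]\le\eta^{-2p}m_p(t)\le64n\,\eta^{-2}e^{1-p}\le\eta^4 .
\]
By \eqref{eq:D}, $\nor{D_s}\le2\eta$ for $s\le t\wedge\tau$, and $\nor{D_s}\le1$ for all $s$. H\"older's inequality, Proposition~\ref{domination} and \eqref{eq:four} now give
\[
\nor{uZ_t}_2\le\nor{uZ_{t\wedge\tau}}_2+\PP[\tau<t]^{1/4}\nor{uZ_t}_4\le4\eta\sqrt t\,\ell(u).
\]
This is the hypothesis of \eqref{eq:absorb}. Since $1/t\le C(\sigma)\log(n+1)$, item ii) follows.
\end{proof}

\section{Proofs}\label{sec:proofs}

In general $i_\nu$ has small singular values, so Theorem~\ref{finite} does not apply directly. We remove the corresponding singular vectors one at a time and change the measure after each removal. The removed vectors will be the $f_i$ of Theorem~\ref{main}.

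Let $U\subset\R^N$ be a symmetric convex body. For a subspace $F\subset\R^N$, denote by $\gamma_F$ its standard Gaussian measure, which is the unit mass at $0$ if $F=\{0\}$. Let $\nu_F$ be $\gamma_F$ conditioned on $U$, and let $T_{\nu_F}:F\to F$ be defined as in \eqref{eq:nu}.

\begin{proposition}\label{section}
If $\gamma(U)\ge e^{-n}$, there is a subspace $F\subset\R^N$ of codimension at most $n$ such that $\gamma_F(U)\ge e^{-n}$ and $T_{\nu_F}\ge\frac1{16}I$ on $F$.
\end{proposition}

\begin{proof}
Start with $F=\R^N$. Suppose that $T_{\nu_F}$ has a unit eigenvector $v$ with eigenvalue $\lambda<1/16$, and put $F'=F\cap v^\perp$. Under $\nu_F$, the variable $\scal vx$ has variance $\lambda$ and density
\[
\rho(s)=\frac{e^{-s^2/2}}{\sqrt{2\pi}}\;\frac{\gamma_{F'}(U-sv)}{\gamma_F(U)} .
\]
This function is even, and it is log-concave by Pr\'ekopa's theorem. Hence $\rho\le\rho(0)$. Among the densities bounded by $\rho(0)$, the uniform one on an interval of length $1/\rho(0)$ has the least variance. Thus $\lambda\ge1/(12\rho(0)^2)$, and
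\[
\frac{\gamma_{F'}(U)}{\gamma_F(U)}=\sqrt{2\pi}\,\rho(0)\ge\sqrt{\frac\pi{6\lambda}}>\sqrt{\frac{8\pi}3}>e .
\]
Replace $F$ by $F'$ and repeat. The measure of $U$ starts from at least $e^{-n}$ and cannot exceed $1$, so the procedure stops after at most $n$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\eps=\eps_n(X)$. Since \eqref{eq:series} converges in $\nor\cdot_2$, there is a nonzero finite dimensional subspace $W\subset\hh_K$ with $\ell(i_KQ_W)\le\eps$. Identify $W$ isometrically with $\R^N$, and let $u$ be the restriction of $i_K$ to $W$. Then $X$ is distributed as the sum of $uG$ and an independent vector. By Anderson's inequality, the body $U=\{x\in W:\nor{ux}\le\eps\}$ satisfies
\[
\gamma(U)\ge\PP[\nor X\le\eps]\ge e^{-n}.
\]

Let $F\subset W$ be given by Proposition~\ref{section}. The eigenvectors $f_1,\dots,f_k$ removed in its proof are an orthonormal basis of $V=W\cap F^\perp$, and $k\le n$. Since $V^\perp=F\oplus W^\perp$, the triangle inequality and \eqref{eq:ideal} give
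\[
\nor{i_KQ_V}\le\nor{u|_F}+\eps,\qquad\ell(i_KQ_V)\le\ell(u|_F)+\eps .
\]
If $F=\{0\}$, the terms containing $u|_F$ vanish. Otherwise we apply Theorem~\ref{finite} to $u|_F$ with $\sigma=1/16$. In both cases the three assertions follow from \eqref{eq:rem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
The upper bounds are contained in Theorem~\ref{main}. Suppose that $E$ does not have finite cotype. Take $J:\R^{2n}\to E$ as in Proposition~\ref{MaP}, and let $X=JG$. Then $J$ is an isometry from the Euclidean space $\R^{2n}$ onto $\hh_K$. Since $\PP[|g_1|\le1]^2>1/e$, we have $\eps_n(X)\le2$.

Let $Q$ be an orthogonal projection of $\R^{2n}$ of rank at least $n$, and let $r=\lceil n/2\rceil$. We choose $y_1,\dots,y_r$ among the vectors $Qe_i$, each at distance at least $1/2$ from the span of the preceding ones. Suppose that $y_1,\dots,y_{j-1}$ have been chosen, with $j\le r$. Let $Q'$ be the orthogonal projection onto their orthogonal complement in the range of $Q$. Then
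\[
\sum_{i=1}^{2n}|Q'e_i|^2=\tr Q'\ge n-j+1\ge n/2 .
\]
Hence $|Q'Qe_i|=|Q'e_i|\ge1/2$ for some $i$, and we put $y_j=Qe_i$.

The $r+1$ points $0,y_1,\dots,y_r$ are $1/2$-separated. Sudakov's minoration \cite{LT} gives
\[
\ell(JQ)\ge\EE\max_i|\scal G{Qe_i}|\ge c\sqrt{\log(n+1)} .
\]
Taking the infimum over $Q$, we get $l_n(X)\ge c\sqrt{\log(n+1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rates}]
For $j\ge0$, let $V_j$ be the span of the family given by Theorem~\ref{main} for the integer $2^j$. Apply the Gram--Schmidt procedure to bases of $V_0,V_1,\dots$, in this order, and call the result $\{f_i\}$. If $f\in\hh_K$ is orthogonal to every $V_j$, then item i) and \eqref{eq:rem} give $\nor{i_Kf}\le5\eps_{2^j}(X)\nor f_{\hh_K}$ for all $j$. Hence $f=0$, and $\{f_i\}$ is a basis.

Given $n$, let $j$ be the largest integer with $2^{j+1}-1\le n$. Then $\lceil n/4\rceil\le2^j\le n$, and the span $V$ of $\{f_i:i\le n\}$ contains $V_j$. Thus $Q_V=Q_{V_j}Q_V$, and the first assertion follows from \eqref{eq:ideal}.

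Assume \eqref{eq:ball}, and put $\eps=Ln^{-1/\alpha}(\log n)^\beta$. Since $\log(1/\eps)\sim\alpha^{-1}\log n$, a large enough constant $L$ gives $-\log\PP[\nor X\le\eps]\le n$ for all large $n$. Hence $\eps_n(X)=O(n^{-1/\alpha}(\log n)^\beta)$. This gives the stated rate and, under finite cotype, \eqref{eq:rate}. That \eqref{eq:rate} implies \eqref{eq:ball} in every space is proved in \cite{LL}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{volume}]
i) We use the position introduced by Bobkov \cite{Bob}. Among the linear images $U\subset\R^N$ of $U_E$ with volume one, choose one that maximizes $\gamma(U)$. It exists because, when a map of determinant $\pm1$ has large norm, the image lies in a thin slab.

By Milman's theorem on $M$-ellipsoids \cite[Chapter~7]{Pis89}, one of these images meets the centered Euclidean ball of volume one in a set of volume at least $c^N$. This ball has radius at most $\sqrt N/2$. Hence $\gamma(U)\ge e^{-bN}$ with an absolute constant $b$.

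For a symmetric matrix $S$ of trace zero, maximality gives
\[
0=\frac d{ds}\gamma(e^{sS}U)\Big|_{s=0}=-\int_U\scal{Sx}x\,d\gamma(x).
\]
Therefore $T_\nu=\sigma I$ for some $\sigma\in(0,1]$. Item 3 of Theorem~\ref{local} with $t=0$ yields $\sigma-1-\log\sigma\le2b$, so that $\sigma\ge e^{-1-2b}$. Write $U=u^{-1}U_E$ and apply item iii) of Theorem~\ref{finite} with $\eps=1$.

ii) Choose an orthonormal basis $v_1,\dots,v_N$ of $\R^N$ so that $v_k$ maximizes $\nor{uv}$ among the unit vectors orthogonal to $v_1,\dots,v_{k-1}$. The numbers $s_k=\nor{uv_k}$ are nonincreasing. Rademacher averages are at most $\sqrt{\pi/2}$ times Gaussian averages, so
\[
k^{1/q}s_k\le c_q\sqrt{\pi/2}\;\ell(u)\le L,
\]
where $L$ depends only on $q$ and $c_q$.

Let $\mathcal E$ be the centered ellipsoid with semiaxis $k^{1+1/q}/(6LN)$ in the direction $v_k$. Split $x\in\mathcal E$ according to the blocks $2^j\le k<2^{j+1}$. The $j$-th block has Euclidean norm at most $3\cdot2^{j(1+1/q)}/(6LN)$, and $u$ has norm $s_{2^j}\le L2^{-j/q}$ on the corresponding subspace. Hence
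\[
\nor{ux}\le\sum_{2^j\le N}\frac{2^j}{2N}\le1,
\]
that is, $\mathcal E\subset U$. The Euclidean unit ball has volume at least $(2/\sqrt N)^N$, and $N!\ge(N/e)^N$. Thus $(\vol\mathcal E)^{1/N}\ge cL^{-1}N^{1/q-1/2}$. Since $\vol U=1$, the proof is complete.
\end{proof}

\section{Appendix}

We describe stochastic localization \cite{Eld}, in the form given by Lee and Vempala \cite{LV}, for the measure $\nu$ in \eqref{eq:nu}. Here $U\subset\R^N$ is any symmetric convex body. Let $Y$ have law $\nu$, let $(W_t)$ be an independent Brownian motion in $\R^N$, and put $\theta_t=tY+W_t$. Let $\nu_t$ be the random probability measure on $U$ with density proportional to
\[
\exp\big(\scal{\theta_t}x-(1+t)|x|^2/2\big).
\]
Denote its barycenter by $a_t$ and its covariance matrix by $A_t$, and set
\[
H_{i,t}=\int(x-a_t)_i\,(x-a_t)\otimes(x-a_t)\,d\nu_t(x),\qquad i=1,\dots,N.
\]
Then $\nu_0=\nu$, $a_0=0$ and $a_t\in U$.

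\begin{theorem}\label{local}
These processes have the following properties.
\begin{enumerate}
\item The process $B_t=\theta_t-\int_0^ta_s\,ds$ is a Brownian motion in the filtration of $\theta$. With $M_t=\sum_i\int_0^tH_{i,s}\,dB_{i,s}$, where $B_{i,s}$ is the $i$-th coordinate of $B_s$,
\[
a_t=\int_0^tA_s\,dB_s,\qquad A_t=A_0+M_t-\int_0^tA_s^2\,ds .
\]
\item We have $0<A_t\le(1+t)^{-1}I$ and $\sum_iH_{i,t}^2\le4I$.
\item With $\psi(\lambda)=\lambda-1-\log\lambda$,
\[
\EE\nor{(1+t)^{-1}I-A_t}_{HS}^2\le2\,\EE\tr\psi\big((1+t)A_t\big)\le4\log\frac1{\gamma(U)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. These are the standard equations of stochastic localization for a compactly supported measure; see \cite{LV,KlL}.

2. The inequality of Brascamp and Lieb \cite{BL} gives
\[
\Var_{\nu_t}(\varphi)\le(1+t)^{-1}\int|\nabla\varphi|^2\,d\nu_t
\]
for smooth $\varphi$. Linear functions give the upper bound on $A_t$, and $A_t>0$ because $\nu_t$ has a density. Fix a unit vector $v$, write $y=x-a_t$, and put $J=\int\scal yv\,y\otimes y\,d\nu_t$. Then $\sum_i|H_{i,t}v|^2=\nor J_{HS}^2$. The variable $\scal yv$ has mean zero and variance at most one, so
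\[
\begin{split}
\nor J_{HS}^2&=\int\scal yv\scal{Jy}y\,d\nu_t\le\Var_{\nu_t}\big(\scal{Jy}y\big)^{1/2}\\
&\le\Big(4\int|Jy|^2\,d\nu_t\Big)^{1/2}\le2\nor J_{HS}.
\end{split}
\]

3. Let $\gamma_{t,\theta}$ be the Gaussian measure with mean $\theta/(1+t)$ and covariance $(1+t)^{-1}I$, and put $h(\theta)=\gamma_{t,\theta}(U)>0$. The measure $\nu_t$ is $\gamma_{t,\theta_t}$ conditioned on $U$. Hence its relative entropy with respect to $\gamma_{t,\theta_t}$ equals $\log(1/h(\theta_t))$. This relative entropy does not increase if $\nu_t$ is replaced by the Gaussian measure with the same mean and covariance. Therefore
\[
\tfrac12\tr\psi\big((1+t)A_t\big)\le\log\big(1/h(\theta_t)\big).
\]
If $G$ is independent of $W$, then $\gamma_{t,\theta}$ is the conditional law of $G$ given $tG+W_t=\theta$. It follows that the law of $\theta_t$ has density $h/\gamma(U)$ with respect to the law of $tG+W_t$. Thus $\EE[1/h(\theta_t)]=1/\gamma(U)$, and Jensen's inequality gives the second estimate. The first one holds because the eigenvalues of $(1+t)A_t$ lie in $(0,1]$, where $(1-\lambda)^2\le2\psi(\lambda)$.
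\end{proof}

The last result is a comparison principle that goes back to Maurey; see \cite{EL}.

\begin{proposition}\label{domination}
Let $B$ be a Brownian motion in $\R^k$. Let $D$ be a progressively measurable process of $N\times k$ matrices with $D_sD_s^*\le b^2I$, where $b>0$ is a constant. Then, for every linear map $u:\R^N\to E$ and every $p\ge1$,
\[
\Big\|u\int_0^tD_s\,dB_s\Big\|_p\le b\sqrt t\,\nor{uG}_p .
\]
\end{proposition}

\begin{proof}
Extend the probability space by an independent Brownian motion $B'$ in $\R^N$. Put
\[
Z_t=\int_0^tD_s\,dB_s,\qquad Z_t'=\int_0^t(b^2I-D_sD_s^*)^{1/2}\,dB'_s .
\]
The continuous martingale $Z+Z'$ has quadratic variation $b^2tI$. By L\'evy's theorem, $Z_t+Z_t'$ has the law of $b\sqrt t\,G$. Conditionally on the original $\sigma$-algebra, $Z_t'$ has mean zero. Jensen's inequality for the convex function $x\mapsto\nor{ux}^p$ concludes the proof.
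\end{proof}

\end{document}
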